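\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent\emph{Proof.}\ }
\newcommand{\finis}{\hfill$\square$\medskip}
\begin{document}

\title{Quenched heterogeneities and loops of all sizes in the Frustrated Ising Lattice Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the Frustrated Ising Lattice Gas show that the elementary
plaquettes around a site pin its density and its relaxation, and leave open the
role of larger loops. We study these loops rigorously. In every dimension
$d\ge2$ and at every chemical potential $\mu$, no finite neighborhood determines
the local density: the variance that remains when all bonds within distance
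$R$ are fixed is at least $e^{-C(R+1)}$, uniformly in the system size. In the
dilute gas it is also exponentially small. In two dimensions and at large $\mu$,
large loops make the density autocorrelation slower than any stretched
exponential, with an integrated relaxation time of at least $e^{c\mu^2}$.
Finally, spin glass order is incompatible with exponentially decaying density
correlations. In two dimensions it would force the non-linear compressibility to
diverge.
\end{abstract}

\maketitle

\section{Introduction}

A liquid close to its glass transition relaxes at different rates in different
places, and this is widely held responsible for the stretching of its
correlation functions~\cite{Ediger,Richert}. The slow regions are transient, so
that a long time average restores homogeneity. With quenched disorder the slow
and dense regions can stay where they are, and one may try to read them off the
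disorder. For Ising spin glasses this has been attempted numerically, using the
frustration of nearby plaquettes~\cite{Poole,Glotzer} and later the rigid part of
the ground states~\cite{Roma}.

Vainstein, Stariolo and Arenzon~\cite{VSA} carried out this program for the
Frustrated Ising Lattice Gas (FILG)~\cite{NC}. Their simulations, mostly in two
dimensions, gave a broad distribution of local densities, which splits into
components labeled by the frustration $\gamma_i$ of the plaquettes at a site.
They attributed the width of the components to larger loops, and posed as an open
problem the effect of those loops on the density and on the relaxation. They also
reported stretched exponential decays, Arrhenius growth of the spin relaxation
time, and a growing plateau in the non-linear compressibility. In three
dimensions, de Candia and Coniglio~\cite{CC} found a spin glass transition at
which the non-linear compressibility does not diverge. They asked whether the
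density variables have a transition that this response fails to show.

The closest rigorous results that we know concern Ising models.
Chatterjee~\cite{Chatterjee} expanded ground state spin products in the
couplings, observed that every term contains a path between the two spins, and
deduced disorder chaos and power law lower bounds on boundary influence at zero
temperature. The path property holds at positive temperature too~\cite{CKS}. A
tail $\exp[-C(\ln t)^{d/(d-1)}]$ in the spin autocorrelation, caused by rare
unfrustrated regions, was proposed in Ref.~\cite{RSP}. It was established as a
lower bound for dilute models in $d=2$~\cite{DRS}, and as an upper bound in part
of the Griffiths phase~\cite{CMM,ACCMM}. Gillman and Randall~\cite{GR} proved slow
mixing for fixed samples with a few well separated frustrated plaquettes.

In this work we prove three results on the FILG. Theorem~\ref{t:static} shows
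that the heterogeneities exist at every chemical potential and that arbitrarily
large loops contribute to them, by an amount that we bound on both sides.
Theorem~\ref{t:relax} shows that at high density such loops rule out stretched
exponential tails and an Arrhenius law for the integrated relaxation times, even
for the density, which does not see the reversal of a cluster of spins.
Theorem~\ref{t:kappa} bounds the spin glass correlation by the non-linear density
response, and so shows that the density variables are critical throughout any
spin glass phase. All three rest on one feature of the lattice gas: an empty site
does not feel its bonds.

\section{The Model}

We work on the periodic lattice of side $L\ge4$ in dimension $d\ge2$, with
$N=L^d$ sites. Distances $|i-j|$ are taken in the maximum norm, $B_R(i)$ is the
cube of sites within distance $R$ of $i$, and $B_R=B_R(0)$. With the temperature
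set to one, the Hamiltonian is
\begin{equation}
H=-J\sum_{\av{ij}}(\eps_{ij}\sigma_i\sigma_j-1)n_in_j-\mu\sum_i n_i ,
\end{equation}
where $n_i=0,1$, $\sigma_i=\pm1$ and $0<J\le\infty$. The bonds $\eps_{ij}=\pm1$
are independent and unbiased. We write $\E$ for their average, $\av{\cdot}$ for the
thermal average, $\av{A;A'}$ for the thermal covariance and $\rho_i=\av{n_i}$.
Put $s_i=n_i\sigma_i\in\{0,\pm1\}$, $z=e^\mu$ and $b=(1-e^{-2J})/2$. Up to a
factor $2^N$ the partition function is
\begin{equation}\label{e:Z}
Z=\sum_{s}\prod_i(z/2)^{n_i}\prod_{\av{ij}}w_{ij},\qquad
w_{ij}=1-b\,n_in_j+b\,\eps_{ij}s_is_j .
\end{equation}
For $J=\infty$ two neighboring particles must satisfy their bond.

Let $Z_K$ be the part of this sum in which all sites of the set $K$ are empty.
Since $0\le w_{ij}\le1$, with $w_{ij}=1$ when either site is empty, $Z_K$ does not
depend on the bonds touching $K$, and
\begin{equation}\label{e:remove}
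Z_K\le Z\le(1+z)^{|K|}Z_K .
\end{equation}
In particular $1-\rho_i=Z_{\{i\}}/Z\ge1/(1+z)$.

For a set $\Gamma$ of bonds let $W_\Gamma=\prod_{e\in\Gamma}\eps_e$. A loop is
frustrated if its $W$ is $-1$, and the parameter $\gamma_i$ of Ref.~\cite{VSA} is
the sum of $W$ over the plaquettes containing $i$. The $W_\Gamma$ form an
orthonormal basis of the functions of the disorder:
\begin{equation}
f=\sum_\Gamma\hat f(\Gamma)W_\Gamma,\qquad \hat f(\Gamma)=\E[fW_\Gamma],\qquad
\E f^2=\sum_\Gamma\hat f(\Gamma)^2 .
\end{equation}
We write $\Gamma\ni i$ if $\Gamma$ has a bond at $i$, and $\Gamma\subset B$ if all
its bonds have both ends in $B$. Reversing $s_i$ together with the bonds at $i$
leaves the weights unchanged. Because of this gauge invariance~\cite{Toulouse,FHS},
the coefficients of $\ln Z$ and of $\rho_i$ vanish unless $\Gamma$ is
\emph{closed}, that is, has even degree at every site.

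\section{Static properties}

We first identify the contribution of each loop to the local density. Let
$a(\Gamma)=\E[W_\Gamma\ln Z]$ be its amplitude in the free energy.

\begin{lemma}\label{l:cavity}
For every site $i$,
\begin{equation}\label{e:loops}
-\ln(1-\rho_i)=\sum_{\Gamma\ni i}a(\Gamma)W_\Gamma+\psi_i ,
\end{equation}
where $\psi_i$ does not depend on the bonds at $i$. If $A$ is a function of $s$
alone and $f=\av{A}$, then
\begin{equation}\label{e:cavity}
f-\frac{\av{A;n_i}}{1-\rho_i}\quad\text{does not depend on the bonds at $i$,}
\end{equation}
and
\begin{equation}\label{e:infl}
\sum_{\Gamma\ni i}\hat f(\Gamma)^2\le(1+z)^2\,\E\av{A;n_i}^2 .
\end{equation}
\end{lemma}

\pf The left side of (\ref{e:loops}) is $\ln Z-\ln Z_{\{i\}}$, and
$\ln Z_{\{i\}}$ has no coefficient with $\Gamma\ni i$. The expression in
(\ref{e:cavity}) equals $\av{A(1-n_i)}/(1-\rho_i)$, which is the average of $A$
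given $n_i=0$. Hence $f$ and $\av{A;n_i}/(1-\rho_i)$ have the same coefficients
for $\Gamma\ni i$. Parseval's identity and (\ref{e:remove}) give (\ref{e:infl}).
\finis

A loop therefore acts with the same amplitude on every site through which it
passes. The plaquettes in the sum (\ref{e:loops}) contribute an exact multiple of
$\gamma_i$, and they dominate at low density. Indeed, for $L\ge5$ the disorder
first enters (\ref{e:Z}) at order $z^4$, through $(bz)^4$ times the sum of $W$
over all plaquettes. The activity series converges uniformly in $L$ for small
$z$~\cite{Ruelle}, so $\rho_i$ equals a non-random term plus
$(bz)^4\gamma_i+O(z^5)$.

To measure what a local description misses, let $\tilde\rho_0$ be the average of
$\rho_0$ over all bonds except those inside $B_R$, and define
\begin{equation}
\Sigma_R=\E(\rho_0-\tilde\rho_0)^2=\sum_{\Gamma\not\subset B_R}\hat\rho_0(\Gamma)^2 .
\end{equation}
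No prediction of $\rho_0$ from the loops inside $B_R$ has a smaller mean square
error. The total variance of the local density is $\Sigma_0$, and the mean
variance of the components at fixed $\gamma_0$ is at least $\Sigma_1$. We also need
the density correlations
\begin{equation}
M_{ij}=\av{n_i;n_j},\qquad G(j)=\E M_{0j}^2 .
\end{equation}

\begin{theorem}\label{t:static}
Let $d\ge2$, $0<J\le\infty$, $\mu\in\mathbb{R}$, $R\ge0$ and $L\ge4R+4$. With
$\ell=8R+4$ and $\alpha=b(1-b)^{2d-2}z/(1+z)$,
\begin{equation}\label{e:main}
\frac{\alpha^{2\ell}}{4\ell(1+z)^2}\le\Sigma_R\le(1+z)^2\sum_{|j|>R}G(j).
\end{equation}
If $z/(1+z)$ is below the site percolation threshold of $\mathbb{Z}^d$, the right
side is at most $Ce^{-cR}$, with $C,c>0$ independent of $L$ and $R$. In $d=2$ this
includes all $\mu<0$.
\end{theorem}

The lower bound combines two familiar facts about gauge fields. In the presence
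of matter, a loop weighted with $Z$ has a positive average that obeys a perimeter
law~\cite{FS}. On the other hand, the loop changes sign when a vortex is threaded
through it, however far from the loop the vortex lies~\cite{KC}. The two facts are
compatible only if the particles on the loop feel the distant vortex.
\medskip

\pf \emph{Geometry.} Let $\mathcal C$ be the boundary of the square
$-R\le j_1\le R+1$, $0\le j_2\le2R+1$, with the other coordinates zero. It has
$\ell$ sites and $\ell$ bonds. Let $D$ be the set of bonds from $j$ to
$j+(1,0,\dots,0)$ with $j_1=0$ and $|j_k|\le R$ for $k\ge2$. The loop
$\mathcal C$ contains exactly one bond of $D$.

If $i$ is on the side $j_2=0$ of $\mathcal C$, then either $B_R(i)$ contains no
bond of $D$, or $D$ is a complete cross section of $B_R(i)$. If $i$ is on one of
the other three sides, $B_R(i)$ contains no bond of $D$. A closed set of bonds
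crosses any cut an even number of times. Therefore
\begin{equation}\label{e:even}
|\Gamma\cap D|\ \text{is even if $\Gamma$ is closed and $\Gamma\subset B_R(i)$ for
some $i\in\mathcal C$.}
\end{equation}

\emph{Perimeter law.} Let $U$ be the set of bonds touching $\mathcal C$. Fix all
other bonds arbitrarily, and let $\E_U$ and $\max_U$ denote the average and the
maximum over the bonds in $U$. In $\E_U[W_{\mathcal C}Z]$ each bond of
$\mathcal C$ gives a factor $bs_is_j$, and these multiply to
$b^\ell\prod_{i\in\mathcal C}n_i$. Each of the at most $(2d-2)\ell$ other bonds of
$U$ gives $1-bn_in_j\ge1-b$. All terms are thus non-negative. Summing over the
spins on $\mathcal C$ and using (\ref{e:remove}),
\begin{equation}\label{e:perimeter}
\E_U[W_{\mathcal C}Z]\ge\big[bz(1-b)^{2d-2}\big]^{\ell}Z_{\mathcal C}
\ge\alpha^\ell\max_UZ .
\end{equation}

\emph{Insertion of the vortex.} Let $Z'$ be the partition function with the bonds
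of $D$ reversed. Put $X=\ln(Z'/Z)$, $\bar X=\E_UX$ and $Z''=e^{-\bar X}Z'$. The
reversal changes the sign of $W_{\mathcal C}$, so (\ref{e:perimeter}) applied to
the reversed bonds gives $\E_U[W_{\mathcal C}Z'']\le-\alpha^\ell\max_UZ''$. Since
$|Z-Z''|\le\max(Z,Z'')\,|X-\bar X|$, we obtain
\[
\alpha^\ell\big(\max_UZ+\max_UZ''\big)\le\E_U[W_{\mathcal C}(Z-Z'')]
\le\big(\max_UZ+\max_UZ''\big)\,\E_U|X-\bar X| .
\]
This holds for every choice of the bonds outside $U$. Hence
$\E(X-\bar X)^2\ge\alpha^{2\ell}$.

\emph{Large loops.} We have $X-\bar X=-2\sum a(\Gamma)W_\Gamma$, summed over the
closed $\Gamma$ that meet $U$ and have $|\Gamma\cap D|$ odd. Each such $\Gamma$
passes through some $i\in\mathcal C$, and by (\ref{e:even}) it leaves $B_R(i)$.
Translation invariance gives
\[
\alpha^{2\ell}\le4\ell\,T_R,\qquad
T_R=\sum_{\Gamma\ni0,\ \Gamma\not\subset B_R}a(\Gamma)^2 .
\]
By (\ref{e:loops}), the amplitudes in $T_R$ are coefficients of
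$\ln(1-\tilde\rho_0)-\ln(1-\rho_0)$, because $\tilde\rho_0$ depends only on the
bonds inside $B_R$. Both $1-\rho_0$ and $1-\tilde\rho_0$ are at least $1/(1+z)$,
so $T_R\le(1+z)^2\Sigma_R$. This is the lower bound.

\emph{Upper bound.} Any $\Gamma\not\subset B_R$ passes through a site $j$ with
$|j|>R$. Summing (\ref{e:infl}) with $A=n_0$ over these sites gives the upper
bound in (\ref{e:main}).

For the last claim we use the theorem of van den Berg and Maes~\cite{BM}. If the
single site conditional laws of a Markov field differ by at most $p$ in total
variation, then the change in the law of a site caused by a change of boundary
condition is at most the probability that independent site percolation of density
$p$ joins it to a neighbor of the changed sites. Here every conditional law gives
the empty state a probability of at least $1/(1+z)$, so we may take $p=z/(1+z)$.
Regarding $s_j$ as the boundary condition, $|M_{0j}|$ is at most the probability
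that the cluster of the origin reaches distance $|j|-1$. Below the percolation
threshold this decays exponentially~\cite{AB}, and in $d=2$ the threshold is at
least $1/2$~\cite{Kesten}.
\finis

Since the lower bound does not depend on $L$, the width of the components seen in
Ref.~\cite{VSA} cannot be removed by larger lattices, by longer runs, or by adding
finitely many loops to $\gamma_i$. For $R=0$ the bound has the correct order $z^8$
as $z\to0$.

The effect is much stronger if the system is stiff. Take for $D$ a complete cross
section of the lattice, so that $X$ is the free energy difference between periodic
and antiperiodic boundary conditions. A closed $\Gamma$ with $|\Gamma\cap D|$ odd
crosses all $L$ parallel sections. It therefore has at least $L$ sites and fits in
no cube with $2R+1<L$. For such $R$ we get $L\,\E X^2\le4NT_R$, and so
\begin{equation}
\Sigma_R\ge\frac{\E X^2}{4(1+z)^2L^{d-1}} .
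\end{equation}

\section{Dynamical properties}

We consider any continuous time Markov dynamics that satisfies detailed balance,
in which every move changes only the two ends of a bond and the moves attached to
one bond have total rate at most one. Spin flips, creation and destruction, and
diffusion are all allowed. The equilibrium autocorrelations are
\begin{equation}
c_n(t)=\frac1N\sum_i\E\av{n_i(0);n_i(t)},\qquad
C_{ns}(t)=\frac1N\sum_i\E\av{s_i(0)s_i(t)} .
\end{equation}
By reversibility, the autocorrelation of each site in each sample is non-negative
and non-increasing.

\begin{theorem}\label{t:relax}
Let $d=2$ and $J=\infty$. There are numerical constants $\mu_0$ and $C$ such that
for $\mu\ge\mu_0$, $t\ge1$, $u=1+\mu^{-1}\ln t$ and $L\ge Cu$,
\begin{equation}\label{e:tails}
c_n(t)\ge e^{-2\mu-Cu^2},\qquad C_{ns}(t)\ge e^{-Cu^2}.
\end{equation}
\end{theorem}

The bound on $C_{ns}$ is the lattice gas version of the Griffiths tail of
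Refs.~\cite{RSP,DRS}. The bound on $c_n$ needs a different mechanism, because
reversing the spins of an unfrustrated region does not move its particles. We use
four frustrated plaquettes, which lines of holes can join in two competing ways.
A bottleneck of this kind appears for Ising spins in Ref.~\cite{GR}. Here it has
to work inside an arbitrary environment, and it has to couple to the density.
\medskip

\pf Let $\ell=\max(20,\lceil2\mu^{-1}\ln t\rceil)$, so that $t\le z^{\ell/2}$ and
$\ell\le20u$, and assume $L\ge12\ell$. Throughout, $C$ denotes numerical constants
and $z$ is larger than a numerical constant.

\emph{A variational bound.} Let $P_t$ be the semigroup of the dynamics and
$\mathcal E(A)$ its Dirichlet form, which is half the mean rate of squared change
of $A$. For $|f|,|A|\le1$ write $A=P_{t/2}A+(1-P_{t/2})A$. The Schwarz inequality
and $(1-e^{-v})^2\le v$ give
\begin{equation}\label{e:var}
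|\av{f;A}|\le\av{f(0);f(t)}^{1/2}+[t\,\mathcal E(A)]^{1/2}.
\end{equation}

\emph{The rare region.} Let $B=B_{5\ell}$ and let $E$ be the set of bonds touching
$B$, so that $|E|\le C\ell^2$. Fix the other bonds arbitrarily. Let $\eps^*$ be a
choice of the bonds in $E$ that maximizes $Z$, with maximum $Z^*$. For
$K\subset B$, average $Z$ over the at most $4|K|$ bonds touching $K$ and keep only
the terms in which $K$ is fully occupied. Each averaged bond gives a factor of at
least $1/2$. Thus, for every choice of the bonds in $E$,
\begin{equation}\label{e:holes}
Z_K\le p^{|K|}Z^*,\qquad p=16/z .
\end{equation}
In the sample $\eps^*$ the set $K$ is therefore empty with probability at most
$p^{|K|}$. A frustrated plaquette always has an empty corner, so for $4p<1$ no
plaquette in $B$ is frustrated.

\emph{Four frustrated plaquettes.} Label plaquettes by their lower left corners,
and let
\[
Q_1=(-\ell,0),\quad Q_2=(0,\ell),\quad Q_3=(\ell,0),\quad Q_4=(x,-\ell),
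\qquad x=-\ell,\dots,\ell .
\]
By reversing bonds of $\eps^*$ along dual paths in $B_{2\ell}$, construct samples
$\eps^x$ whose frustrated plaquettes in $B$ are exactly these four. We can arrange
that $\eps^x$ and $\eps^{x+1}$ differ in one bond, the one that $Q_4$ crosses. Any
other choice of dual paths in $B_{2\ell}$ with the same four endpoints gives a
gauge equivalent sample.

For $x\ge0$ the pairs $Q_1Q_2$ and $Q_3Q_4$ are at distance $\ell$, and for $x\le0$
the pairs $Q_2Q_3$ and $Q_1Q_4$ are. A step to any of the eight neighboring
plaquettes is made by reversing bonds at one common corner. So $\eps^x$ is gauge
equivalent to a sample that differs from $\eps^*$ only in bonds touching a set of
at most $2\ell$ sites. By (\ref{e:remove}) its partition function is at least
$(1+z)^{-2\ell}Z^*$. Together with (\ref{e:holes}) this gives, in each $\eps^x$,
\begin{equation}\label{e:holes2}
\mathrm{Prob}(K\text{ is empty})\le(1+z)^{2\ell}p^{|K|},\qquad K\subset B .
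\end{equation}

\emph{Clusters of holes.} Join two empty sites if they are at distance one,
diagonals included. A cluster touches a plaquette if it contains one of its
corners. Every frustrated plaquette is touched by exactly one cluster, and every
cluster touches an even number of them. To see the second fact, note that a bond
belonging to exactly one of the plaquettes touched by the cluster has both ends
occupied, and so $\eps_{ij}=s_is_j$ on it. These bonds form a closed set. Their
product is therefore $1$, and it equals the product of $W$ over the touched
plaquettes.

A cluster in $B$ touching two plaquettes at distance $r$ has at least $r$ sites.
One touching all four $Q_k$ has at least $m=3\ell-1$ sites. For this, choose in it
a corner of each $Q_k$ and a spanning tree. The tree paths from $Q_1$ to $Q_3$ and
from $Q_2$ to $Q_4$ each have at least $2\ell-1$ edges. Their symmetric difference
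contains two edge disjoint paths that pair the four corners, so it has at least
$2\ell-2$ edges. The union of the two tree paths then has at least
$[2(2\ell-1)+2\ell-2]/2=3\ell-2$ edges, as required.

For a bond $e$ let $s^e$ be the allowed configuration obtained from $s$ by emptying
both ends of $e$. Call $s$ \emph{$e$-bad} if the clusters of $s^e$ touching the
$Q_k$ have at least $m$ sites in total. In that case there is a set of exactly $m$
sites, all but at most two of them empty in $s$, each component of which contains
one of the 16 corners. Such a set lies in $B_{4\ell}$. It can be explored with at
most $16+8m$ yes or no questions, so there are at most $2^{16+8m}$ of them. By
(\ref{e:holes2}), the probability of being $e$-bad is at most
\begin{equation}\label{e:eta}
\eta=2^{16+8m}(1+z)^{2\ell}p^{\,m-2}\le C^\ell z^{3-\ell}\le\tfrac14 .
\end{equation}

\emph{A slow function of the density.} Let $A=1$ if a chain of holes in $B$ joins
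$Q_1$ to $Q_2$, and $A=0$ otherwise. This function does not depend on $x$. If $s$
is not $e$-bad, the clusters of $s^e$ touching the $Q_k$ lie in $B_{4\ell}$, and by
the preceding step they join the $Q_k$ in two separate pairs. The holes before and
after a move on $e$ are subsets of those of $s^e$, so by the parity rule they form
the same pairs. The move does not change $A$. Moves on bonds outside $E$ never
change $A$, and hence $\mathcal E(A)\le|E|\eta$ in every $\eps^x$.

For $x=\ell$, any pairing other than $Q_1Q_2$, $Q_3Q_4$ needs at least $3\ell$
holes, so $\av{A}\ge1-\eta$. For $x=-\ell$ that pairing itself needs $3\ell$ holes,
so $\av{A}\le\eta$. One of the $2\ell$ steps in $x$ therefore changes $\av{A}$ by
at least $1/(4\ell)$. Let $i$ be the lower end of the bond reversed in this step.
By (\ref{e:cavity}), in one of the two samples
\[
|\av{A;n_i}|\ge\delta=\frac1{8\ell(1+z)} .
\]
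For $\ell\ge20$ and large $z$ we have
$t\,\mathcal E(A)\le C^\ell z^{3-\ell/2}\le\delta^2/4$. Then (\ref{e:var}) gives
$\av{n_i(0);n_i(t)}\ge\delta^2/4$.

Given the bonds outside $E$, this sample has probability $2^{-|E|}$, and $i$ is one
of $2\ell$ specified sites. Summing over all translates of the construction, we get
$c_n(t)\ge2^{-|E|}\delta^2/(8\ell)$. This is the first bound in (\ref{e:tails}).

\emph{The spins.} Now use $\eps^*$ itself, in a gauge where all bonds inside $B$
are positive. Let $A=A_+-A_-$, where $A_\pm$ is the indicator that a nearest
neighbor path of particles with spin $\pm1$ crosses the annulus
$B_{2\ell}\setminus B_\ell$. If $s^e$ has both an occupied crossing and an occupied
circuit in the annulus, then $A$ is the spin of that circuit before and after any
move on $e$. Otherwise, by planar duality~\cite{Kesten}, $s^e$ has a self-avoiding
chain of $\ell$ holes in $B_{2\ell}$. By (\ref{e:holes}) this has probability at
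most $\eta'=(4\ell+1)^28^\ell p^{\,\ell-2}\le C^\ell z^{3-\ell}$. So
$\mathcal E(A)\le|E|\eta'$.

Moreover $s_0A=1$ unless the origin is empty, or holes surround it in $B_{2\ell}$,
or the annulus has no occupied circuit. The total probability of these events is at
most $p+\sum_{k\ge4}k(8p)^k+\eta'\le1/4$. Since $\av{s_0}=0$, we have
$\av{s_0;A}\ge1/2$. For large $z$ also $t\,\mathcal E(A)\le1/16$, and
(\ref{e:var}) gives $\av{s_0(0)s_0(t)}\ge1/16$. Summing over translates,
$C_{ns}(t)\ge2^{-|E|}/16$.
\finis

For $\mu\ge\mu_0$ and $L\to\infty$, neither correlation can be bounded by a
stretched exponential at long times. Taking $\ln t=\mu^2/(2C)$ in (\ref{e:tails})
and using monotonicity, we also find, for $L$ larger than a constant times $\mu$,
\begin{equation}
\int_0^\infty c_n(t)\,dt\ \ \text{and}\ \ \int_0^\infty C_{ns}(t)\,dt
\ \ \text{are at least}\ \ \exp\!\Big[\frac{\mu^2}{4C}-O(\mu)\Big].
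\end{equation}
The integrated times thus grow faster than any Arrhenius law. This does not
conflict with the fits of Ref.~\cite{VSA}, which cover a finite window at moderate
$\mu$, but it shows that those fits cannot be extrapolated to the tails.

We turn to the non-linear responses, again for all $d\ge2$, $J$ and $\mu$. For an
ergodic dynamics, the configurations at two distant times become independent
replicas $n$ and $n'$. Up to normalization, the long time plateau of the four point
function $\chi_4^n(t)$ of Ref.~\cite{VSA} is then given by the fluctuations of the
density overlap $q_n=N^{-1}\sum_in_in_i'$. Their thermal part is
\begin{equation}\label{e:knl}
\kappa_{nl}=N\,\E\av{q_n;q_n}
=\frac1N\E\Big[\Tr M^2+2\sum_{ij}\rho_iM_{ij}\rho_j\Big].
\end{equation}
Define $\kappa_k=N^{-1}\E\,\Tr M^k$. Since $M$ is positive semidefinite,
$\kappa_{nl}\ge\kappa_2$. The spin glass correlation is $q(j)=\E\av{s_0s_j}^2$.

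\begin{theorem}\label{t:kappa}
For all $d\ge2$, $0<J\le\infty$, $\mu\in\mathbb{R}$ and $j\ne0$,
\begin{equation}\label{e:kappa}
\kappa_d\ge d\left[\frac{q(j)}{8(1+z)^2}\right]^d\ln(1+|j|).
\end{equation}
In particular, in two dimensions
\begin{equation}\label{e:2d}
q(j)\le(1+z)^2\sqrt{\frac{32\,\kappa_{nl}}{\ln(1+|j|)}} .
\end{equation}
\end{theorem}

\pf Let $A=s_0s_j$ and $f=\av{A}$. A gauge transformation at $0$ or $j$ reverses
$f$, and one at any other site preserves it. So $\hat f(\Gamma)\ne0$ only if the
sites of odd degree in $\Gamma$ are $0$ and $j$, and then $\Gamma$ contains a path
between them. This is Chatterjee's observation~\cite{Chatterjee,CKS}. For
$1\le R\le|j|$ the path visits at least $R$ sites of $B_{R-1}$. Put
$v_i=\av{A;n_i}$ for $i\in B_{R-1}$. By (\ref{e:infl}),
\[
R\,q(j)\le\sum_{i\in B_{R-1}}\sum_{\Gamma\ni i}\hat f(\Gamma)^2\le(1+z)^2\,\E|v|^2 .
\]

Let $\Lambda_R$ be the largest eigenvalue of $M$ restricted to $B_{R-1}$. Since
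$|A|\le1$, the Schwarz inequality gives
$|v|^2=\av{A;\sum_iv_in_i}\le\Lambda_R^{1/2}|v|$, that is, $|v|^2\le\Lambda_R$.
Therefore
\begin{equation}\label{e:soft}
\E\Lambda_R\ge hR,\qquad h=q(j)/(1+z)^2 .
\end{equation}

The lattice contains at least $N/(4R)^d$ disjoint translates of $B_{R-1}$. The
normalized top eigenvectors of the corresponding blocks of $M$ are orthonormal.
For $y\ge0$ the function $(\lambda-y)_+=\max(\lambda-y,0)$ is convex and
non-negative. Apply Jensen's inequality first to the spectral measure of each of
these vectors, and then to the disorder average. The result is
\[
\frac1N\E\,\Tr(M-y)_+\ge\frac{(hR-y)_+}{(4R)^d}.
\]
We insert this in the identity
$\lambda^d=d(d-1)\int_0^\infty y^{d-2}(\lambda-y)_+\,dy$, using the value $R$ on the
interval $h(R-1)/2\le y\le hR/2$. There $hR-y\ge hR/2$, and
\[
d(d-1)\int_{h(R-1)/2}^{hR/2}y^{d-2}\,dy\ge d\,(h/2)^{d-1}R^{d-2}.
\]
The interval thus contributes at least $d(h/8)^d/R$ to $\kappa_d$. The sum over
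$R=1,\dots,|j|$ gives (\ref{e:kappa}), and (\ref{e:2d}) follows from
$\kappa_{nl}\ge\kappa_2$.
\finis

Suppose that there is spin glass order, in the sense that
$N^{-1}\sum_jq(j)\ge q_0>0$ along a sequence $L\to\infty$. A fraction at least
$q_0/2$ of the sites then has $q(j)\ge q_0/2$, and one of them has $|j|\ge cL$.
Hence $\kappa_d\ge c\ln L$, where $c>0$ does not depend on $L$. On the other hand,
H\"older's inequality and $|M_{ij}|\le1$ give
\begin{equation}
\kappa_d\le\Big[\sum_jG(j)^{1/d}\Big]^{d-1}.
\end{equation}
So $G$ cannot decay exponentially, uniformly in $L$, anywhere in a spin glass
phase. Power law correlations in the ordered phase were predicted for Ising spin
glasses by the droplet theory~\cite{FH}. The argument above assumes no particular
picture of that phase.

In $d=3$ this answers the question of Ref.~\cite{CC}, granted the spin glass order
observed there. The density variables do change their behavior: $\kappa_3$ is
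bounded in the dilute gas and diverges with $L$ in the ordered phase, whether or
not $\kappa_{nl}$ does. In $d=2$ it shows that the two non-linear responses of
Ref.~\cite{VSA} are not independent. If the plateau of the non-linear
compressibility stays bounded as $L\to\infty$, there is no spin glass order at
that $\mu$.

\section{Conclusions}

The quenched heterogeneities of the FILG are present at every chemical potential
and in every dimension $d\ge2$. The plaquette parameter $\gamma_i$ is the first
term of an exact sum over loops, and no truncation of finite range reproduces the
local density. In the dilute gas the truncation error lies between two exponentials
in the range. At high density in two dimensions, frustrated plaquettes that are far
apart give the density a Griffiths tail, and the integrated relaxation times grow
faster than Arrhenius. Spin glass order, wherever it occurs, makes the density
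correlations long ranged.

Several questions remain. The two exponential rates in Theorem~\ref{t:static} do
not match, and the exponential upper bound is proved only in the dilute gas.
Theorem~\ref{t:relax} gives lower bounds only, and its threshold $\mu_0$ lies far
above the simulated range. We have not proved that the two dimensional model is
free of spin glass order at all finite $\mu$, as the simulations suggest. By
(\ref{e:2d}), it would be enough to show that its non-linear compressibility is
$o(\ln L)$.

\begin{thebibliography}{99}
\bibitem{Ediger} M. D. Ediger, Annu. Rev. Phys. Chem. \textbf{51}, 99 (2000).
\bibitem{Richert} R. Richert, J. Phys.: Condens. Matter \textbf{14}, R703 (2002).
\bibitem{Poole} P. H. Poole \emph{et al.}, Phys. Rev. Lett. \textbf{78}, 3394 (1997).
\bibitem{Glotzer} S. C. Glotzer \emph{et al.}, Phys. Rev. E \textbf{57}, 7350 (1998).
\bibitem{Roma} F. Rom\'a, S. Bustingorry, and P. M. Gleiser, arXiv:0911.5264.
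\bibitem{VSA} M. H. Vainstein, D. A. Stariolo, and J. J. Arenzon,
\emph{Heterogeneities in systems with quenched disorder}, arXiv:cond-mat/0304249.
\bibitem{NC} M. Nicodemi and A. Coniglio, J. Phys. A \textbf{30}, L187 (1997).
\bibitem{CC} A. de Candia and A. Coniglio, Phys. Rev. E \textbf{65}, 016132 (2001).
\bibitem{Chatterjee} S. Chatterjee, \emph{Spin glass phase at zero temperature in
the Edwards--Anderson model}, arXiv:2301.04112.
\bibitem{CKS} W.-K. Chen, H. Kim, and A. Sen, \emph{Disorder chaos in short-range,
diluted, and L\'evy spin glasses}, arXiv:2404.09409.
\bibitem{RSP} M. Randeria, J. P. Sethna, and R. G. Palmer, Phys. Rev. Lett.
\textbf{54}, 1321 (1985).
\bibitem{DRS} D. Dhar, M. Randeria, and J. P. Sethna, Europhys. Lett. \textbf{5},
485 (1988).
\bibitem{CMM} F. Cesi, C. Maes, and F. Martinelli, Commun. Math. Phys.
\textbf{188}, 135 (1997).
\bibitem{ACCMM} K. S. Alexander, F. Cesi, L. Chayes, C. Maes, and F. Martinelli,
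J. Stat. Phys. \textbf{92}, 337 (1998).
\bibitem{GR} D. Gillman and D. Randall, \emph{Slow convergence of Ising and spin
glass models with well-separated frustrated vertices}, arXiv:2605.25323.
\bibitem{Toulouse} G. Toulouse, Commun. Phys. \textbf{2}, 115 (1977).
\bibitem{FHS} E. Fradkin, B. A. Huberman, and S. H. Shenker, Phys. Rev. B
\textbf{18}, 4789 (1978).
\bibitem{Ruelle} D. Ruelle, \emph{Statistical Mechanics: Rigorous Results}
(Benjamin, New York, 1969).
\bibitem{FS} E. Fradkin and S. H. Shenker, Phys. Rev. D \textbf{19}, 3682 (1979).
\bibitem{KC} L. P. Kadanoff and H. Ceva, Phys. Rev. B \textbf{3}, 3918 (1971).
\bibitem{BM} J. van den Berg and C. Maes, Ann. Probab. \textbf{22}, 749 (1994).
\bibitem{AB} M. Aizenman and D. J. Barsky, Commun. Math. Phys. \textbf{108}, 489
(1987).
\bibitem{Kesten} H. Kesten, \emph{Percolation Theory for Mathematicians}
(Birkh\"auser, Boston, 1982).
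\bibitem{FH} D. S. Fisher and D. A. Huse, Phys. Rev. B \textbf{38}, 386 (1988).
\end{thebibliography}

\end{document}
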